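\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\renewcommand{\H}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Sc}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Sharp Curvature Conditions for $3$-$(\alpha,\delta)$-Sasaki Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for a $3$-$(\alpha,\delta)$-Sasaki manifold to have strongly positive curvature, or positive sectional curvature, in every dimension and for all parameters. On compact manifolds the two conditions coincide, except for an explicit interval of Berger metrics on spheres and their quotients. An $\H$-homothetic deformation of the $3$-Sasaki manifold $\Sc(p_1,p_2,p_3)$, $p_1\le p_2\le p_3$, is strongly positive if and only if $p_3^2/(p_1p_2)<1+(1-2\alpha/\delta)^3$. Together with the sphere, these are the only compact simply connected toric examples in dimension $7$.
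\end{abstract}

\tableofcontents

\section{Preliminaries}

\subsection{Introduction}

The subject of this paper is the exact range of positive curvature among $3$-$(\alpha,\delta)$-Sasaki manifolds. These manifolds were introduced by Agricola and Dileo \cite{AD}. They have dimension $4n+3$ and fiber locally over a quaternionic K\"ahler space $N$. When $\alpha\delta>0$, the metric is homothetic to a $3$-Sasaki metric whose vertical part has been multiplied by $t=\alpha/\delta$.

Dearricott \cite{De04} showed that for small $t$ positive sectional curvature lifts from the base, compare also \cite{CDR}. Agricola, Dileo and Stecker \cite[Theorem 4.1]{ADS} proved a sufficient condition for strongly positive curvature in the sense of Thorpe. They assume that $N$ is strongly positive with respect to an \emph{adapted} $4$-form, that $\delta>2\alpha$, and that two polynomial inequalities hold. Their main application \cite[Theorem 4.9]{ADS} is that the $3$-Sasaki reduction $\Sc(p_1,p_2,p_3)$ has some strongly positive $\H$-homothetic deformation if $\sqrt2\min p_i>\max p_i$. We replace both statements by equivalences.

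In Section \ref{sec:point} we obtain a pointwise criterion for strong positivity which needs no adaptedness and no restriction on the parameters (Theorem \ref{thm:strong}), and a corresponding criterion for the sectional curvature (Theorem \ref{thm:sec}). The curvature at a point has an $\mathrm{Sp}(1)$-symmetry, and averaging over it, as in \cite{Pu,BM}, leaves few enough $4$-forms to treat them all. In dimension $7$ each criterion becomes one inequality between $t$ and the lowest Weyl eigenvalue of $N$, and the two inequalities are identical for $t\le 6/5$ (Theorem \ref{thm:seven}). For $t<1/2$ their sufficiency can also be extracted from \cite{ADS}. Their necessity shows that the cubic polynomial appearing there is optimal.

Section \ref{sec:compact} treats compact manifolds (Theorem \ref{thm:compact}). A positively curved one is either locally a Berger sphere, or it is $7$-dimensional with $\delta/\alpha>2$, in which case it is automatically strongly positive. The rigidity of the base needed here is due to Berger \cite{Be} and Brendle \cite{Br} for manifolds, see also \cite{De04,BS}. We include a proof that applies to the leaf space. Berger spheres have positive sectional curvature for $t<4/3$ \cite{VZ}. Bettiol and Mendes \cite{BM} discovered that they cease to be strongly positive earlier, and the value $t_1\approx1.304$ for $S^7$ goes back to them. We find the threshold $t_n$ in every dimension. For $n\ge3$ it is $(10n+2)/(9n)$.

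In Section \ref{sec:toric} we show that for $p_1\le p_2\le p_3$ a deformation of $\Sc(p_1,p_2,p_3)$ is strongly positive exactly when
\[
\frac\alpha\delta<\frac12\left(1-\sqrt[3]{\frac{p_3^2}{p_1p_2}-1}\,\right),
\]
and that otherwise it does not even have positive sectional curvature (Theorem \ref{thm:main}). Thus the condition on the weights is $p_3^2<2p_1p_2$. The curvature of the base orbifolds has been studied in \cite{BV,De04,De05}, and we claim no priority for the range in which these orbifolds are positively curved. We compute their curvature because its exact minimum is needed. Finally, no other toric $7$-manifolds occur (Theorem \ref{thm:toric}). We do not decide whether there are further compact examples in dimension $7$ without a $2$-torus of automorphisms.

\subsection{Curvature operators and $4$-forms}

We identify vectors with covectors and write $A[\zeta]=\langle A\zeta,\zeta\rangle$ for a symmetric operator $A$ on $\Lambda^2$. The Riemannian curvature operator $\Rc^g$ has the sign for which $\sec(X,Y)=\Rc^g[X\wedge Y]$ on orthonormal pairs. A $4$-form $\omega$ acts by $\omega[\zeta]=\langle\omega,\zeta\wedge\zeta\rangle$. The $4$-forms are exactly the symmetric operators whose quadratic form vanishes on simple bivectors. They are orthogonal, for the trace inner product, to all operators satisfying the first Bianchi identity \cite{Th,BM}.

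An operator $A$ is \emph{strongly positive} if $A+\omega>0$ for some $4$-form $\omega$, and \emph{strongly non-negative} if $A+\omega\ge0$ for some $\omega$. A manifold has these properties if $\Rc^g$ has them at each point. In the positive case a partition of unity then provides a smooth global $4$-form.

\subsection{Review of $3$-$(\alpha,\delta)$-Sasaki manifolds}

Throughout, $(M,\varphi_i,\xi_i,\eta_i,g)$ is a connected $3$-$(\alpha,\delta)$-Sasaki manifold of dimension $4n+3\ge7$. This is an almost $3$-contact metric manifold with
\[
d\eta_i=2\alpha\, g(\cdot,\varphi_i\cdot)+2(\alpha-\delta)\eta_j\wedge\eta_k,\qquad \alpha\ne0,
\]
where $(ijk)$ always denotes an even permutation of $(123)$. We have $TM=\H\oplus\V$, where $\V$ is spanned by the $\xi_i$, and $\varphi_i\varphi_j=\varphi_k$ on $\H$. We put $\xi_{jk}=\xi_j\wedge\xi_k$, and $\varphi_U=\sum U_i\varphi_i$ for $U=\sum U_i\xi_i$. In this paper $\Phi_i\in\Lambda^2\H$ denotes the \emph{horizontal part} of $g(\cdot,\varphi_i\cdot)$, so $|\Phi_i|^2=2n$. The span of the $\Phi_i$ is $\Q$. We also write $I_0=\id$ and $I_i=\varphi_i$ on $\H$.

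Locally $\V$ is the vertical distribution of a Riemannian submersion onto a quaternionic K\"ahler manifold $N$, and we regard tensors on $N$ as tensors on $\H$. By \cite[Section 2]{ADS} the curvature operator of $N$ is $\Rc^N=\alpha\delta\,\Rc_0+\Rc_1$, where
\begin{equation}\label{R0}
\Rc_0(X\wedge Y)=\sum_{a=0}^3I_aX\wedge I_aY+2\sum_{i=1}^3\Phi_i(X,Y)\Phi_i
\end{equation}
is the curvature operator of $\HH P^n$ and $\Rc_1$ is of \emph{hyper-K\"ahler type}. This means that $\Rc_1$ satisfies the Bianchi identity and that $\Rc_1(I_aX\wedge I_aY)=\Rc_1(X\wedge Y)$ for all $a$. The operator $\Rc_0$ equals $4$ on $\mathfrak{sp}(n)\subset\Lambda^2\H$, equals $4n$ on $\Q$, and vanishes on their orthogonal complement. For a horizontal plane $\sigma=X\wedge Y$, with $X,Y$ orthonormal, we put
\[
q(\sigma)=\Big(\sum\nolimits_i\Phi_i(X,Y)^2\Big)^{1/2}\in[0,1],\qquad\text{so that}\quad \Rc_0[\sigma]=1+3q(\sigma)^2 .
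\]

The following identity will be used both for $\Rc_1$ and for its derivatives.

\begin{lemma}\label{lem:trace}
Let $D(Y;U,Z)$ be a trilinear map on $\H_x$ which is skew and $I_a$-invariant in $(U,Z)$ and has vanishing cyclic sum. Then $\sum_{a=0}^3D(I_aY;I_aY,Z)=0$ for all $Y,Z$. In particular
\begin{equation}\label{trace}
\sum_{a=0}^3\langle\Rc_1(I_aY\wedge U),I_aY\wedge Z\rangle=0\qquad\text{for all }Y,U,Z\in\H_x .
\end{equation}
\end{lemma}

\begin{proof}
The cyclic identity for $Y,I_1Y,I_1Z$ reads
\[
D(Y;Y,Z)+D(I_1Y;I_1Y,Z)=-D(I_1Z;Y,I_1Y).
\]
Replacing $Y$ by $I_2Y$ changes the sign of the right-hand side. Add the two equations. For \eqref{trace} take $D(Y;U,Z)=\langle\Rc_1(U\wedge Z),Y\wedge\cdot\,\rangle$.
\end{proof}

We write a bivector of $M$ as
\[
\zeta=\zeta_\H+\sum_i v_i\,\xi_{jk}+\sum_iX_i\wedge\xi_i,\qquad \zeta_\H\in\Lambda^2\H,\quad X_i\in\H,
\]
and put $y_i=\langle\zeta_\H,\Phi_i\rangle$, so that $y,v\in\R^3$.

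\begin{lemma}\label{lem:form}
Up to a $4$-form, $\Rc^g$ is the operator $\Kc$ given by
\begin{equation}\label{K}
\Kc[\zeta]=\Rc^N[\zeta_\H]-3\alpha^2|y|^2-2\alpha(3\delta-4\alpha)\langle y,v\rangle+\delta^2|v|^2+\alpha^2\Big|\sum_i\varphi_iX_i\Big|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Rc$ and $T$ be the curvature operator and the torsion of the canonical connection. By \cite[Sections 1 and 2]{ADS}, $\Rc^g[\zeta]$ differs from $\Rc[\zeta]+\frac14|T(\zeta)|^2$ by a $4$-form, and
\begin{align*}
\Rc[\zeta]&=\Rc^N[\zeta_\H]-2\alpha\delta|y|^2+2\alpha(\delta-2\alpha)|y-2v|^2,\\
\tfrac12T(\zeta)&=\sum_i\big(\alpha y_i+(\delta-4\alpha)v_i\big)\xi_i+\alpha\sum_i\varphi_iX_i .
\end{align*}
Expanding the squares gives \eqref{K}.
\end{proof}

For a unit vector $X\in\H$, equations \eqref{trace} and \eqref{K} give
\begin{equation}\label{sum}
\sum_i\sec(X,\varphi_iX)=12\alpha\delta-9\alpha^2 .
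\end{equation}
So non-negative sectional curvature at even one point forces $\alpha\delta>0$. \emph{From now on we assume $\alpha\delta>0$}, and we put
\[
t=\frac\alpha\delta,\qquad W=\frac{\Rc_1}{\alpha\delta},\qquad\text{so that}\quad \Rc^N=\alpha\delta(\Rc_0+W).
\]
An $\H$-homothetic deformation rescales $g|_\H$ and $g|_\V$ by two constants \cite[Section 2.3]{AD}. It leaves the operator $W$ unchanged and can give $t$ any positive value. The $3$-Sasaki case is $\alpha=\delta=1$.

\section{Pointwise Positivity Criteria}\label{sec:point}

\subsection{Strongly Positive Curvature}

We call an endomorphism $B$ of $\H_x$ \emph{Hermitian} if it is symmetric and commutes with the $\varphi_i$. It defines horizontal $2$-forms $\Phi_i^B=g(\cdot,\varphi_iB\,\cdot)$.

\begin{theorem}\label{thm:strong}
The manifold $M$ is strongly positive at $x$ if and only if there is a Hermitian endomorphism $c$ of $\H_x$, with eigenvalues in the interval $(3-4t,\,3-\frac52t)$, such that the operator
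\begin{equation}\label{Hc}
\Rc_c=\Rc_0+W-t\sum_i\big(3\,\Phi_i\otimes\Phi_i+\Phi_i^c\otimes\Phi_i^c\big)
\end{equation}
on $\Lambda^2\H_x$ is strongly positive. The same holds for strong non-negativity, with the closed interval.
\end{theorem}

We first determine which $4$-forms have to be considered. For Hermitian $B$ let $\Psi_B=\sum_i\Phi_i^B\wedge\xi_{jk}$.

\begin{lemma}\label{lem:average}
If $\Kc+\omega$ is positive definite, or semi-definite, for some $4$-form $\omega$, then the same is true for a form $\omega=\omega_0-\Psi_B$ with $\omega_0\in\Lambda^4\H_x$ and $B$ Hermitian.
\end{lemma}

\begin{proof}
Let $a=a_0+\sum a_i\varphi_i\in\mathrm{Sp}(1)$ act on $\H_x$ in the natural way, and on $\V_x$ by the rotation with $\varphi_{aU}=a\varphi_Ua^{-1}$. This action preserves $\Rc^N$, rotates $y$ and $v$ simultaneously, and multiplies $\sum\varphi_iX_i$ by $a$. Hence it preserves $\Kc$, and by averaging we may assume that $\omega$ is invariant.

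The element $-1$ acts by $-\id$ on $\H_x$ and trivially on $\V_x$. Therefore $\omega=\omega_0-\sum_i\theta_i\wedge\xi_{jk}$ with $\omega_0\in\Lambda^4\H_x$ and $\theta_i\in\Lambda^2\H_x$. Regard the $\theta_i$ as skew endomorphisms and put $\theta_U=\sum U_i\theta_i$. Invariance means that $\theta_{aU}=a\theta_Ua^{-1}$. Taking $a=\varphi_1$ and $a=\varphi_2$, we see that $\theta_1$ commutes with $\varphi_1$ and anticommutes with $\varphi_2$. Thus $B=-\varphi_1\theta_1$ is Hermitian and $\theta_1=\varphi_1B$. Equivariance gives $\theta_i=\varphi_iB$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Put $Y_i=\varphi_iX_i$. Then $\Phi_i^B(X_j,X_k)=-g(BY_j,Y_k)$, and so
\[
\Psi_B[\zeta]=2\sum_iv_i\langle\zeta_\H,\Phi^B_i\rangle-2\sum_i\Phi_i^B(X_j,X_k)
=2\sum_iv_i\langle\zeta_\H,\Phi^B_i\rangle+\sum_{r\ne s}g(BY_r,Y_s).
\]
Write $Y_i=Z+Z_i$ with $\sum Z_i=0$. Define $c$ by $\alpha\delta\,c=\alpha(3\delta-4\alpha)\id+B$, and let $y_i^c=\langle\zeta_\H,\Phi_i^c\rangle$. Completing the square in $v$, we obtain from \eqref{K}, for any $\omega_0\in\Lambda^4\H_x$,
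\begin{equation}\label{squares}
\begin{split}
(\Kc+\omega_0-\Psi_B)[\zeta]={}&(\alpha\delta\,\Rc_c+\omega_0)[\zeta_\H]+|\delta v-\alpha y^c|^2\\
&+3g\big((3\alpha^2-2B)Z,Z\big)+\sum_ig(BZ_i,Z_i).
\end{split}
\end{equation}
The four terms depend on independent variables. Hence this form is positive definite if and only if $\alpha\delta\,\Rc_c+\omega_0>0$ and $0<B<\frac32\alpha^2$. The latter condition says that $3-4t<c<3-\frac52t$. The semi-definite case is identical, and Lemma \ref{lem:average} shows that no other $4$-forms are needed.
\end{proof}

In particular, adaptedness plays no role in lifting strong positivity from the base.

\begin{cor}
Let $C\subset M$ be compact. Some $\H$-homothetic deformation of $M$ is strongly positive along $C$ if and only if $\Rc^N$ is strongly positive along $C$.
\end{cor}

\begin{proof}
We always have $\Rc_0+W\ge\Rc_c$. Conversely, for $c=(3-3t)\id$ the operators $\Rc_c$ converge uniformly to $\Rc_0+W$ as $t\to0$.
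\end{proof}

\subsection{Positive Sectional Curvature}

We write $s_+=\max(s,0)$.

\begin{theorem}\label{thm:sec}
The manifold $M$ has positive sectional curvature at $x$ if and only if every plane $\sigma\subset\H_x$ satisfies
\begin{equation}\label{seccrit}
1+3q^2+W[\sigma]>t\Big(3q^2+\big(3|1-t|\,q-t\big)_+^2\Big),\qquad q=q(\sigma).
\end{equation}
The non-strict inequality characterizes non-negative sectional curvature.
\end{theorem}

\begin{proof}
Every plane has a basis $X+U$, $Y+V$ with $X,Y\in\H_x$, $U,V\in\V_x$ and $X\perp Y$. For $\zeta=(X+U)\wedge(Y+V)$ we have $v=U\times V$ and $\sum\varphi_iX_i=\varphi_VX-\varphi_UY$. Moreover $g(\varphi_VX,\varphi_UY)=g(X,\varphi_{U\times V}Y)=\langle y,v\rangle$. Thus
\begin{equation}\label{simple}
\Kc[\zeta]=\Rc^N[X\wedge Y]-3\alpha^2|y|^2-6\alpha(\delta-\alpha)\langle y,v\rangle+\delta^2|v|^2+\alpha^2\big(|V|^2|X|^2+|U|^2|Y|^2\big).
\end{equation}
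If $X\wedge Y=0$, this is positive. Otherwise we may take $X,Y$ orthonormal, spanning a plane $\sigma$, and then $|y|=q$. With $r=|v|$ we have $|U|^2+|V|^2\ge2r$, whence
\[
\frac{\Kc[\zeta]}{\alpha\delta}\ge1+3q^2+W[\sigma]-3tq^2+\frac{r^2}t-2r\big(3|1-t|\,q-t\big).
\]
For each $r\ge0$ equality is attained, by taking $U,V$ orthogonal of length $\sqrt r$ with $U\times V$ a suitable multiple of $y$ (or arbitrary if $y=0$). The minimum over $r\ge0$ of the last two terms is $-t(3|1-t|q-t)_+^2$.
\end{proof}

\subsection{The Seven-Dimensional Case}

Let $n=1$. Then $\Lambda^2\H=\Lambda^2_+\oplus\Lambda^2_-$ with $\Lambda^2_+=\Q$, and $W$ is a trace-free operator on $\Lambda^2_-$. We denote its lowest eigenvalue by $-4w$. This defines a function $w\ge0$ on $M$, which equals $0$ over $S^4$ and $1$ over $\mathbb CP^2$. Every horizontal plane has $q=1$, and
\begin{equation}\label{minW}
\min_\sigma W[\sigma]=-2w .
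\end{equation}

For use in all dimensions we define the strictly increasing function
\begin{equation}\label{kappa}
\kappa(t)=\min_{3-4t\le c\le3-\frac52t}t\,(3+c^2)=
\begin{cases}
2-2(1-2t)^3,& 0<t\le\frac34,\\[2pt]
3t,&\frac34\le t\le\frac65,\\[2pt]
3t+\frac14t(5t-6)^2,& t\ge\frac65.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:seven}
Let $\dim M=7$. Each condition in the following table holds at $x$ if and only if $w(x)$ is smaller than the corresponding entry:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c}
&0<t\le\frac34&\frac34\le t\le\frac65&t\ge\frac65\\\hline
\text{positive sectional curvature}&1+(1-2t)^3&2-\frac32t&2-\frac32t\\\hline
\text{strongly positive curvature}&1+(1-2t)^3&2-\frac32t&2-\frac32t-\frac18t(5t-6)^2
\end{array}
\]
Non-strict inequalities characterize the non-negative conditions. In particular, for $t\le6/5$ positive sectional curvature and strongly positive curvature are equivalent.
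\end{theorem}

\begin{proof}
Hermitian endomorphisms are now scalars. The operator $\Rc_c$ equals $4-2t(3+c^2)$ on $\Lambda^2_+$ and has lowest eigenvalue $4-4w$ on $\Lambda^2_-$. A $4$-form on $\H_x$ shifts these two blocks by opposite, arbitrary amounts. So $\Rc_c$ is strongly positive if and only if $8-4w-2t(3+c^2)>0$. By Theorem \ref{thm:strong}, the criterion for $M$ is $w<2-\kappa(t)/2$, which is the second row.

By \eqref{minW}, condition \eqref{seccrit} reads $4-2w>t\big(3+(3|1-t|-t)_+^2\big)$. The term in the inner bracket has positive part $3-4t$ for $t\le3/4$, and $0$ for $3/4\le t\le3/2$. For $t>3/2$ both this condition and $w\le2-\frac32t$ fail. This gives the first row. The non-strict cases are the same.
\end{proof}

\section{Compact Manifolds of Positive Curvature}\label{sec:compact}

If $W\equiv0$ and $\alpha=\delta=1$, then \eqref{simple} reduces to $|\zeta|^2$. Hence a manifold with $W\equiv0$ is, up to scale, locally isometric to the \emph{Berger sphere} obtained from the unit sphere $S^{4n+3}$ by multiplying the metric along the Hopf fibers by $t$. Define $t_n$ by
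\[
\kappa(t_n)=\frac{10n+2}{3n}.
\]
Thus $t_1\approx1.304$ and $t_2\approx1.221$ are the real solutions of $25t^3-60t^2+48t=16$ and $25t^3-60t^2+48t=44/3$ respectively, and $t_n=(10n+2)/(9n)$ for $n\ge3$. The goal of this section is the following result.

\begin{theorem}\label{thm:compact}
A compact $3$-$(\alpha,\delta)$-Sasaki manifold of dimension $4n+3$ is strongly positive if and only if $\alpha\delta>0$ and one of the following holds:
\begin{enumerate}[a)]
\item $W\equiv0$ and $t<t_n$;
\item $n=1$, $W\not\equiv0$ and $\max w<1+(1-2t)^3$.
\end{enumerate}
In case b) necessarily $t<1/2$. Positive sectional curvature is characterized by the same conditions with $t_n$ replaced by $4/3$.
\end{theorem}

\subsection{A Gap for the Curvature of the Base}

The next proposition contains Berger's rigidity theorem \cite{Be}, and its first part is essentially the estimate of Brendle \cite[Section 4]{Br}. We apply the maximum principle separately on each quaternionic line.

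\begin{prop}\label{prop:gap}
Let $M$ be compact and $W\not\equiv0$. Then there is a horizontal plane with $q=1$ and $W[\sigma]\le-2$. If $n\ge2$, there is also one with $q=0$ and $W[\sigma]\le-1$.
\end{prop}

\begin{proof}
Scale the metric so that $\alpha\delta=1$, and write $W(X,Y,Z,U)=\langle W(X\wedge Y),Z\wedge U\rangle$. Let $h$ be the maximum of $W(X,JX,X,JX)$ over all points of $M$, all unit vectors $X\in\H$ and all $J=\varphi_U$ with $|U|=1$. By \eqref{trace},
\begin{equation}\label{three}
\sum_iW[X\wedge\varphi_iX]=0 .
\end{equation}
If $h\le0$, all holomorphic sectional curvatures of the K\"ahler curvature tensor $W$ would vanish, and so would $W$. Hence $h>0$. Fix $X,J$ attaining $h$, and work on a local base $N$ with its Levi-Civita connection $\nabla$.

Define symmetric endomorphisms $S,S',P,P'$ by
\[
g(SZ,U)=W(Z,X,U,X),\quad g(S'Z,U)=W(Z,JX,U,JX),\quad P=S+S',\quad P'=S-S'.
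\]
Then $S'=J^{-1}SJ$, so $P$ commutes and $P'$ anticommutes with $J$. The Bianchi identity gives $g(PZ,U)=W(Z,JU,X,JX)$. It follows that $P$ anticommutes with $\varphi_{U'}$ for $U'\in\V$ orthogonal to the vector defining $J$. Maximality in $X$ gives $PX=hX$. By \eqref{trace}, $S$ and $S'$ have trace zero on every quaternionic line.

For a unit vector $Y$ put $e_a=I_aY$ and
\[
\Delta_Y=\sum_{a=0}^3(\nabla^2_{e_a,e_a}W)(X,JX,X,JX).
\]
Parallel transport of $X$ and $J$ along geodesics shows that $\Delta_Y\le0$. We now compute $\Delta_Y$. The second Bianchi identity gives, in the first two arguments,
\[
(\nabla^2_{e_a,e_a}W)(X,JX)=(\nabla^2_{e_a,X}W)(e_a,JX)-(\nabla^2_{e_a,JX}W)(e_a,X).
\]
If the order of the derivatives on the right is reversed, both sums over $a$ vanish, by Lemma \ref{lem:trace} applied to $\nabla^2_{X,\cdot}W$ and $\nabla^2_{JX,\cdot}W$. So only commutators remain.

Let bivectors act by $(U\wedge V)Z=g(U,Z)V-g(V,Z)U$, and let $A\cdot W$ be the sum of the four insertions of an endomorphism $A$ into $W$. Since $\Q$ acts trivially on $W$, the Ricci identity and \eqref{R0} show that $\nabla^2_{e_a,X}W-\nabla^2_{X,e_a}W=A_a\cdot W$, where
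\[
A_a=\sum_{b=0}^3I_be_a\wedge I_bX+W(e_a\wedge X)\in\mathfrak{sp}(n).
\]
This expression is unchanged when $(e_a,X)$ is replaced by $(Je_a,JX)$. Using the basis $Je_a$ in the second sum, we see that the two sums contribute equally. Therefore
\begin{equation}\label{Delta}
\Delta_Y=2\sum_a(A_a\cdot W)(e_a,JX,X,JX)=2\sum_a\Big(g(PA_ae_a,X)+g\big((P+2S')e_a,A_aX\big)\Big).
\end{equation}
From the definition of $A_a$ and from \eqref{trace} we find
\[
\begin{array}{lll}
Y\perp\HH X:&\sum_aA_ae_a=4X,& A_aX=-e_a-Se_a;\\[3pt]
Y=X:&\sum_aA_ae_a=6X,& A_0X=0,\quad A_aX=-2e_a-Se_a\ \ (a\ge1).
\end{array}
\]
The operator $P+2S'$ has trace zero on $\HH Y$, and $g((P+2S')X,X)=3h$. So the terms of \eqref{Delta} that are linear in $W$ equal $8h$ in the first case and $24h$ in the second. For the quadratic terms use $P+2S'=2P-P'$, $2S=P+P'$ and $\sum_ag(Pe_a,P'e_a)=0$. This yields
\begin{equation}\label{Delta2}
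0\ge\Delta_Y=\lambda h-\sum_a\big(2|Pe_a|^2-|P'e_a|^2\big),\qquad
\lambda=\begin{cases}24,&Y=X,\\ 8,&Y\perp\HH X.\end{cases}
\end{equation}

Take $Y=X$. Then $|Pe_a|=h$ for all $a$. Since $SX=0$, we have $P'X=-hX$ and $P'JX=hJX$. Thus $0\ge24h-6h^2$, that is $h\ge4$. The first claim follows from \eqref{three}, applied in an orthonormal basis of complex structures containing $J$.

Let $n\ge2$. As $P$ preserves $\HH X$, it has a unit eigenvector $Y\perp\HH X$, with eigenvalue $b$ say. Since $-b$ occurs in the same quaternionic line, we may assume $b\le0$. Now \eqref{Delta2} gives $b^2\ge h\ge4$. Hence
\[
W[Y\wedge X]+W[Y\wedge JX]=b\le-2,
\]
and both planes have $q=0$.
\end{proof}

\begin{cor}\label{cor:half}
Let $M$ be compact with $W\not\equiv0$. If $\sec\ge0$, then $t\le1/2$. If $\sec>0$, then $t<1/2$ and $n=1$.
\end{cor}

\begin{proof}
For the first plane of Proposition \ref{prop:gap}, the left-hand side of \eqref{seccrit} is at most $2$. The right-hand side equals $2-2(1-2t)^3$ for $t\le3/4$, and exceeds $2$ for $t\ge 3/4$. If $n\ge2$, the second plane violates \eqref{seccrit}.
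\end{proof}

\begin{rem}
Positive homogeneous $3$-$(\alpha,\delta)$-Sasaki manifolds are strongly non-negative for $t\le1/2$ \cite[Theorem 4.4]{ADS}. The corollary shows that, unless $W\equiv0$, this range is optimal even for non-negative sectional curvature.
\end{rem}

\subsection{Berger Spheres}

\begin{prop}\label{prop:berger}
If $W\equiv0$, then $M$ is strongly positive if and only if $t<t_n$.
\end{prop}

\begin{proof}
Suppose that $\Rc_c+\omega>0$ with $c$ as in Theorem \ref{thm:strong}. The operator $\Rc_0$ is non-negative, non-zero and orthogonal to $4$-forms, so $\tr(\Rc_0\Rc_c)>0$. Put $\bar c=\tr c/4n$, which lies in $(3-4t,3-\frac52t)$. Then $\langle\Phi_i^c,\Phi_i\rangle=2n\bar c$. The eigenvalues of $\Rc_0$ give
\[
\tr\Rc_0^2=16n(2n+1)+48n^2,\qquad\Rc_0[\Phi_i]=8n^2,\qquad\Rc_0[\Phi_i^c]\ge8n^2\bar c^{\,2}.
\]
Hence $16n(5n+1)>24n^2\,t(3+\bar c^{\,2})\ge24n^2\kappa(t)$, which means $t<t_n$.

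Conversely, if $t<t_n$, choose a scalar $c$ in the open interval such that $k=t(3+c^2)<(10n+2)/(3n)$. The operator $\Theta=\id+3\sum\Phi_i\otimes\Phi_i-\Rc_0$ has vanishing quadratic form on simple bivectors, so it is a $4$-form. On $\mathfrak{sp}(n)$, on $\Q$ and on their orthogonal complement, $\Rc_c+s\Theta$ has the respective eigenvalues
\[
4-3s,\qquad4n-2nk+(2n+1)s,\qquad s .
\]
All three are positive for $s$ slightly less than $4/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
By \eqref{sum}, positive sectional curvature requires $\alpha\delta>0$ and $t<4/3$. Let $W\equiv0$. Strong positivity is settled by Proposition \ref{prop:berger}, which also gives $\sec>0$ for $t\le3/4$. For $3/4\le t<4/3$, condition \eqref{seccrit} reads $1+3(1-t)q^2>0$ and is satisfied.

Let $W\not\equiv0$. If $\sec>0$, then $n=1$ and $t<1/2$ by Corollary \ref{cor:half}, and Theorem \ref{thm:seven} gives b). Conversely, assume b). Proposition \ref{prop:gap} and \eqref{minW} give $\max w\ge1$, so $t<1/2$. Then $M$ is strongly positive by Theorem \ref{thm:seven}.
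\end{proof}

\section{The Toric Examples}\label{sec:toric}

\subsection{Curvature of Torus Reductions}

We recall the reduction procedure of \cite{BGM} in the toric case, see \cite[Section 13.7]{BG}. Let $u_1,\dots,u_m\in\Z^2$ be primitive, pairwise independent vectors generating $\Z^2$. They define a homomorphism $T^m\to T^2$ whose kernel $G$ has Lie algebra $\mathfrak g=\{x\in\R^m:\sum x_ku_k=0\}$. An element $x$ acts on $\HH^m$ as the left multiplication $F_x=i\operatorname{diag}(x)$. It commutes with the complex structures $I_a$, which come from right multiplication. The group $G$ acts freely on
\[
\Sigma=\Big\{z\in S^{4m-1}:\ \sum_kx_k\,\bar z_kiz_k=0\ \text{ for all }x\in\mathfrak g\Big\},
\]
and the quotient $\Sigma/G$, with the submersion metric, is a $7$-dimensional $3$-Sasaki manifold. For $m=2$ it is $S^7$. For $m=3$, after changes of sign, $\mathfrak g$ is spanned by a triple $(p_1,p_2,p_3)$ of pairwise coprime positive integers, and the quotient is $\Sc(p_1,p_2,p_3)$.

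Fix $z\in\Sigma$ and choose a basis $F_1,\dots,F_{m-2}$ of $\mathfrak g$ for which the vectors $V_r=F_rz$ are orthonormal. The operators $I_aF_sF_r$, $a\ge1$, are skew. So the vectors $I_aV_r$, $1\le a\le3$, are orthonormal and orthogonal to the $V_s$, and they span the normal space of $\Sigma$ in the sphere. The horizontal space $\H$ at $[z]$ is the quaternionic line $L$ orthogonal to $\HH z$ and to all $\HH V_r$. The compression of $F_r$ to $L$ is skew and commutes with the $I_a$. It is therefore a real multiple of an orthogonal complex structure.

\begin{lemma}\label{lem:red}
If the compressions of the $F_r$ to $L$ are $f_rJ'$ for one orthogonal complex structure $J'$, then $w([z])=\sum_rf_r^2$.
\end{lemma}

\begin{proof}
Let $X,Y\in L$ be orthonormal. The second fundamental form of $\Sigma$ has components $-\langle I_aF_rX,Y\rangle$. The vertical part of the bracket of horizontal extensions has components $-2\langle F_rX,Y\rangle$. By \eqref{K} we have $\sec(X,Y)=1+W[X\wedge Y]$, so the formulas of Gauss and O'Neill give
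\[
W[X\wedge Y]=\sum_rf_r^2\Big(3\langle J'X,Y\rangle^2+\sum_{a=1}^3\big(\langle I_aJ'X,X\rangle\langle I_aJ'Y,Y\rangle-\langle I_aJ'X,Y\rangle^2\big)\Big).
\]
Write $J'X=\sum\rho_aI_aX$ and $Y=\sum\tau_aI_aX$ with unit vectors $\rho,\tau\in\R^3$, and put $s=\langle\rho,\tau\rangle$. Then $\langle J'X,Y\rangle=s$ and
\[
\langle I_aJ'X,X\rangle=-\rho_a,\qquad\langle I_aJ'Y,Y\rangle=\rho_a-2s\tau_a,\qquad\langle I_aJ'X,Y\rangle=(\rho\times\tau)_a .
\]
The large bracket equals $3s^2+(2s^2-1)-(1-s^2)=6s^2-2$. Its minimum is $-2$, and we conclude by \eqref{minW}.
\end{proof}

\begin{prop}\label{prop:wp}
On $\Sc(p_1,p_2,p_3)$ with $p_1\le p_2\le p_3$ we have $\max w=p_3^2/(p_1p_2)$.
\end{prop}

\begin{proof}
Let $F=i\operatorname{diag}(p_1,p_2,p_3)$ and $V=Fz$, and let $fJ'$, $f\ge0$, be the compression of $F$ to $L$. In the splitting $\HH z\oplus\HH V\oplus L$, the first block column of $F$ has a single non-zero block, namely $|V|$ times an isometry $\HH z\to\HH V$. By skew-symmetry the first block row has the same shape. Taking real determinants gives $(p_1p_2p_3)^4=|V|^8f^4$. Lemma \ref{lem:red}, applied to $F/|V|$, now yields
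\[
w=\frac{f^2}{|V|^2}=\frac{(p_1p_2p_3)^2}{|V|^6}.
\]
On $\Sigma$ the numbers $\ell_k=p_k|z_k|^2$ are the lengths of three vectors with sum zero, so $\ell_2-\ell_1\ge-\ell_3$. Since $\sum\ell_k/p_k=1$ and $|V|^2=\sum p_k\ell_k$,
\[
|V|^2-p_1p_2=(p_2-p_1)(\ell_2-\ell_1)+\Big(p_3-\frac{p_1p_2}{p_3}\Big)\ell_3\ge\frac{(p_3-p_2)(p_3+p_1)}{p_3}\,\ell_3\ge0 .
\]
Equality holds at the point $z=(\sqrt{p_2},\,j\sqrt{p_1},\,0)/\sqrt{p_1+p_2}$ of $\Sigma$.
\end{proof}

\begin{prop}\label{prop:four}
If $m\ge4$, then $\max w>2$ on $\Sigma/G$.
\end{prop}

\begin{proof}
Put $d_{kl}=|\det(u_k,u_l)|$ and $D_k=\sum_ld_{kl}$. For fixed $k$, choose $z$ with $\bar z_liz_l=i\det(u_k,u_l)/D_k$ for all $l$. Then $z\in\Sigma$ and $z_k=0$, so $L$ is the $k$-th coordinate line, on which $F_x$ acts as $ix_k$. By Lemma \ref{lem:red} and the Cauchy--Schwarz inequality, the value $w_k$ of $w$ at $[z]$ satisfies $w_k\ge x_k^2/|F_xz|^2$ for every non-zero $x\in\mathfrak g$. Take for $x$ the linear relation between $u_k,u_l,u_{l'}$, with $|x_k|=d_{ll'}$, $|x_l|=d_{kl'}$ and $|x_{l'}|=d_{kl}$. As $m\ge4$, we get
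\[
w_k\ge\frac{d_{ll'}^2}{d_{kl}d_{kl'}}\cdot\frac{D_k}{d_{kl}+d_{kl'}}>\frac{d_{ll'}^2}{d_{kl}d_{kl'}}.
\]
Number four of the vectors so that their directions are cyclically ordered in $\R P^1$. The Pl\"ucker relation then reads $d_{13}d_{24}=A+B$ with $A=d_{12}d_{34}$ and $B=d_{14}d_{23}$. Taking for $l,l'$ the two cyclic neighbours of $k$, we obtain
\[
w_1w_2w_3w_4>\frac{(A+B)^4}{A^2B^2}\ge16 .\qedhere
\]
\end{proof}

\subsection{The Exact Range of Positive Curvature}

We can now state the sharp form of \cite[Theorem 4.9]{ADS}.

\begin{theorem}\label{thm:main}
Let $p_1\le p_2\le p_3$ be pairwise coprime positive integers. For an $\H$-homothetic deformation of $\Sc(p_1,p_2,p_3)$ with parameters $\alpha,\delta$, the following are equivalent:
\begin{enumerate}[a)]
\item the metric is strongly positive;
\item the metric has positive sectional curvature;
\item $\displaystyle\frac\alpha\delta<\frac12\left(1-\sqrt[3]{\frac{p_3^2}{p_1p_2}-1}\,\right)$.
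\end{enumerate}
Such a deformation exists if and only if $p_3^2<2p_1p_2$. Strongly non-negative curvature and non-negative sectional curvature are both equivalent to the non-strict inequality in c).
\end{theorem}

\begin{proof}
By Proposition \ref{prop:wp}, $\max w=p_3^2/(p_1p_2)\ge1$. For $t>1/2$ all entries of the table in Theorem \ref{thm:seven} are less than $1$. For $t\le1/2$ both rows give the condition $p_3^2/(p_1p_2)<1+(1-2t)^3$, which is c). The non-strict case is the same.
\end{proof}

\begin{rem}
The triples $(p,\,2p-3,\,2p-2)$, with $p\ge5$ coprime to $6$, are pairwise coprime and satisfy $p_3^2<2p_1p_2$. None of them satisfies $\sqrt2\,p_1>p_3$, and the ratio $p_3/p_1$ tends to $2$. The first example is $\Sc(5,7,8)$. As a second application, consider the Einstein metric with $\delta=5\alpha$ \cite{AD}. It is strongly positive if and only if $125\,p_3^2<152\,p_1p_2$.
\end{rem}

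\begin{theorem}\label{thm:toric}
Let $M$ be a compact simply connected $7$-dimensional $3$-$(\alpha,\delta)$-Sasaki manifold on which a $2$-torus acts effectively by automorphisms. Then $M$ is strongly positive if and only if, up to scale, it is a Berger sphere with $t<t_1$ or one of the manifolds satisfying c) in Theorem \ref{thm:main}. The only further examples with positive sectional curvature are the Berger spheres with $t_1\le t<4/3$.
\end{theorem}

\begin{proof}
Suppose that $\sec>0$. Then $\alpha\delta>0$, so $M$ is an $\H$-homothetic deformation of a $3$-Sasaki manifold with the same automorphisms. By Bielawski's theorem \cite{Bi}, a compact simply connected $3$-Sasaki $7$-manifold with an effective $2$-torus of automorphisms is a reduction of a sphere by a torus. Since the quotient is smooth, the reduction can be taken in the form $\Sigma/G$ described above, see \cite[Section 13.7]{BG} and \cite{CS}. Theorem \ref{thm:seven} gives $w<2$, so $m\le3$ by Proposition \ref{prop:four}. The cases $m=2$ and $m=3$ are settled, in both directions, by Theorems \ref{thm:compact} and \ref{thm:main}.
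\end{proof}

\begin{rem}
Theorem \ref{thm:compact} classifies the compact positively curved $3$-$(\alpha,\delta)$-Sasaki manifolds up to coverings when $n\ge2$ or $t\ge1/2$. In the remaining case $n=1$, $t<1/2$, the criterion b) of that theorem is still exact, but we have listed the manifolds satisfying it only under the torus assumption. Removing this assumption is a problem about compact self-dual Einstein orbifolds with $w<2$, that is, with positive sectional curvature. It is not solved here.
\end{rem}

\end{document}
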